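\documentclass[aps,prd,preprint,tightenlines,eqsecnum,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Vacuum Bubble Nucleation and the Maximal Conversion\\
of Vacuum Energy into Dark Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A membrane coupled to a massive three--form leaves spin--0 particles behind
when it nucleates from the vacuum. We determine how much vacuum energy can be
converted in this way. In flat spacetime we solve the nucleation and the
expansion with full back reaction, and prove that the bounce is unique. For
spherical bubbles and interacting scalar matter whose potential in the new
phase has curvature at least $m^2$, we then find the optimal upper bound on the
converted fraction. A free three--form can always reach half of that bound, and
can convert nearly all the energy when it is light. With gravity and positive
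vacuum energies, we prove that an instanton exists for all values of the
couplings, and that the density of the matter it creates sets a sharp lower
bound on the nucleation exponent.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Most of the energy of the present universe is in two invisible forms, one that
behaves as vacuum energy and one that behaves as pressureless matter. The
theory of relativistic membranes offers a single type of field for both. A
massless three--form potential has no propagating modes and contributes to the
cosmological constant \cite{ant}, which changes when a charged membrane is
nucleated \cite{bt}. A massive three--form describes a pseudoscalar particle.
Ansoldi, Aurilia and Spallucci \cite{aas} combined these facts and proposed that
bubble nucleation, accompanied by a Stueckelberg rearrangement of the gauge
symmetry, turns vacuum energy into dark matter. They identified the massive
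mode, but did not calculate how strongly it is excited.

Several parts of the problem have been studied since then. The massive
three--form is now familiar as the dual of an axion with a multi--branched
potential \cite{dvali,ks}. In that setting Brown, Cottrell, Shiu and Soler
\cite{bcss} obtained the field and the self--energy of a spherical euclidean
membrane. Bandos {\it et al.} \cite{bandos} constructed numerical instantons
with membranes, scalars and gravity. Particle creation during tunneling goes
back to Rubakov \cite{rubakov}, and the oscillations left inside a scalar bubble
are described in Refs.~\cite{pastras,mm}. Pastras, in particular, solved
piecewise quadratic models and noted that these oscillations behave as matter.
Axion production by bubble walls is examined in Ref.~\cite{lmty}. The work
closest to ours is that of Garcia Garcia, Kane, March-Russell and Paolini
\cite{gkmp}, who calculate the emission of a linearly coupled scalar by walls
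on prescribed trajectories and estimate the back reaction.

A prescribed trajectory is adequate while the particles take a small share of
the energy. The proposal of Ref.~\cite{aas} is most interesting when that share
is large, and so we ask: {\it what is the largest fraction of the vacuum energy
that a nucleated membrane can turn into particles of a given mass?} Let $\sigma$
be the membrane tension, $\epsilon$ the vacuum energy density released, and
$m^2$ a lower bound on the curvature of the matter potential in the new phase.
We shall show that in flat spacetime the answer is
\begin{equation}
\eta_{\max}=\max_{x\ge x_0}\;
\frac{x\,(x-x_0)}{4\left[\,I_1^2(x)-I_2^2(x)\,\right]}\ ,
\qquad x_0\equiv\frac{3m\sigma}{\epsilon}\ ,
\label{etamax}
\end{equation}
whatever the number of scalar fields and the remaining form of their
potentials. Here and below $I_\nu$, $K_\nu$ and $J_\nu$ are Bessel functions.
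We work at leading semiclassical order: the nucleation rate is proportional to
$e^{-B}$, where $B$ is the action of the bounce relative to the false vacuum, and
the subsequent evolution is the continuation of the bounce to real time
\cite{coleman,cdl}. We make no expansion in the charges or in the masses.

The paper is arranged as follows. In Section \ref{model} we set up the model
and explain which features of Ref.~\cite{aas} must be changed. In Section
\ref{two} we use bubble dynamics in two dimensions to introduce the efficiency
of the conversion. In Section \ref{dark} we state our three results in four
dimensions and prove each in its own subsection. Section \ref{fine} discusses
their meaning and their limits.

\section{Gauge Symmetry Rearrangement Revisited}
\label{model}

Consider a membrane of tension $\sigma>0$ and current $J^{\mu\nu\rho}$, coupled
to three--forms $A_i$ with field strengths $F_i=dA_i$. With signature $(-+++)$,
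\begin{equation}
S=-\sigma\int d^3\xi\,\sqrt{-\gamma}-\sum_{i=0}^N\int d^4x\left[\,
\frac{F_i^2}{2\cdot4!}+\frac{(m_iA_i+dB_i)^2}{2\cdot3!}
+\frac{g_i}{3!}\,J\cdot A_i\,\right].
\label{action}
\end{equation}
The field $A_0$ is massless, with $m_0=0$ and $B_0=0$. For $1\le i\le N$ we take
$m_i>0$ and $g_i>0$, and $B_i$ is a Kalb--Ramond compensator. The model of
Ref.~\cite{aas} has one massive field and no $A_0$.

Choose the gauge $B_i=0$, let $C_i^\mu$ be the vector dual to $A_i$, and put
$f_i=\partial_\mu C_i^\mu$. If the world history of the membrane bounds a region
with characteristic function $\Theta$, the Lagrangian of each field is
$\frac12f_i^2+\frac12m_i^2C_i^2-g_iC_i^\mu\partial_\mu\Theta$, and
\begin{equation}
\partial_\mu\left(f_i+g_i\Theta\right)=m_i^2\,C_{i\mu}\ .
\label{maxwell}
\end{equation}
For $i=0$ this says that $f_0+g_0\Theta$ is a constant $E$. For $i\ge1$ we define
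$m_i\phi_i=f_i+g_i\Theta$, and the divergence of Eq.~(\ref{maxwell}) gives
$\Box\phi_i=m_i(m_i\phi_i-g_i\Theta)$. The pressure on the membrane is
$\sum g_if_i$, with $f_i$ averaged over the two sides \cite{bt}. These are the
equations of the dual action \cite{ks,bcss}
\begin{equation}
S=-\sigma\int d^3\xi\,\sqrt{-\gamma}-\int d^4x\left[\,
\tfrac12(\partial\phi)^2+V\,\right],\qquad V=\Theta V_-+(1-\Theta)V_+\ ,
\label{dual}
\end{equation}
where $\phi=(\phi_1,\dots,\phi_N)$, $V_\pm=\Lambda_\pm+U_\pm(\phi)$, and
\begin{equation}
U_+=\tfrac12\sum m_i^2\phi_i^2\ ,\qquad
U_-=\tfrac12\sum\,(m_i\phi_i-g_i)^2\ .
\label{free}
\end{equation}
From here on, sums run over the massive fields. The vacuum energy densities are
$\Lambda_+=\Lambda+\frac12E^2$ and $\Lambda_-=\Lambda+\frac12(E-g_0)^2$, where
we allow for a bare term $\Lambda$, and $\epsilon\equiv\Lambda_+-\Lambda_-$. The
fields $\phi_i$ and their first derivatives are continuous across the membrane,
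which obeys
\begin{equation}
\sigma\,{\cal H}=V_+(\phi)-V_-(\phi)\ .
\label{wall}
\end{equation}
Here ${\cal H}$ is the trace of the extrinsic curvature, equal to $3/R$ for a
three--sphere of radius $R$.

Two features of the original proposal have to be changed. First, a massive
field strength satisfies $(\Box-m_i^2)f_i=0$ away from the membrane, so it cannot
be a nonzero constant. This is the screening discussed in Ref.~\cite{dvali}.
The constant term kept in the massive phase of Ref.~\cite{aas} therefore does not
describe a vacuum, and without $A_0$ one has $\epsilon=0$. Second, once the
membrane is charged under $A_0$ its current must be conserved, so its world
history has no boundary. We close it in imaginary time, as usual.
{\it The massless field supplies the energy, the massive fields receive it, and
the membrane couples to both.}

\section{Bubble Dynamics in Two Dimensions}
\label{two}

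\subsection{Euclidean Phase}

In two dimensions the bubble wall is a pair of particles of mass $\sigma$, and
its euclidean history is a circle of radius $R$. Take one massive field, let $s$
be the distance from the center, and put $x=mR$. The regular solution is
\begin{equation}
m\phi=g\left[\,1-xK_1(x)I_0(ms)\,\right]\quad(s<R)\ ,\qquad
m\phi=g\,xI_1(x)K_0(ms)\quad(s>R)\ ,
\end{equation}
and Eq.~(\ref{wall}) reads $\sigma/R=\epsilon-\frac12g^2+g^2xI_1(x)K_0(x)$. At
the center the field has not reached its new minimum. It keeps an excess energy
density
\begin{equation}
\rho_0\equiv U_-\big(\phi(0)\big)\ ,
\label{rho0}
\end{equation}
which in this example is $\frac12g^2x^2K_1^2(x)$.

\subsection{Minkowskian Phase}

In real time $s^2=r^2-t^2$ and the wall moves on $r^2=R^2+t^2$. The future light
cone of the center is a horizon for the wall: energy that crosses it can never
return. As for a uniformly accelerated charge \cite{boulware}, this separates
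the radiation from the cloud that travels with the source.

The radiated energy can be calculated at once in any dimension $D$ and for any
potential. Inside the cone $\phi$ depends on $\tau=\sqrt{t^2-r^2}$ and satisfies
$\ddot\phi+(D-1)\dot\phi/\tau=-\nabla U_-$. Hence
$\rho\equiv\frac12|\dot\phi|^2+U_-$ starts from $\rho_0$ and obeys
$\dot\rho=-(D-1)|\dot\phi|^2/\tau$. The energy density in the frame of
nucleation is $T_{00}=\Lambda_-+\rho+r^2|\dot\phi|^2/\tau^2$, so that at fixed $t$
\begin{equation}
\partial_r\left(r^{D-1}\rho\right)=(D-1)\,r^{D-2}\,(T_{00}-\Lambda_-)\ .
\end{equation}
Integrating up to $r=t$, we find that {\it the energy of the matter inside the
cone is $\rho_0$ times the enclosed volume, at all times.} The vacuum energy
released is $\epsilon$ times the volume of the bubble. The ratio of the two
energies tends to
\begin{equation}
\eta\equiv\rho_0/\epsilon\ ,
\end{equation}
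which we call the {\it efficiency}. In our example, $\eta\to g^2/2\epsilon$ as
$m\to0$ with $g^2<2\epsilon$. The efficiency can thus be close to one, but then
the radius $\sigma/(\epsilon-\frac12g^2)$ is far from its bare value
$\sigma/\epsilon$. This is why the back reaction must be kept in full.

\section{The Three Steps from Vacuum Energy to Dark Matter}
\label{dark}

We return to four dimensions. In flat spacetime, a bounce is a finite action
euclidean solution in which $\Theta$ is the characteristic function of a
nonempty bounded open set $\Omega$ with smooth boundary, and the fields approach
the false vacuum, with vanishing gradient, at infinity. Our results are the
following.

\medskip\noindent
a) {\it The three--form model (\ref{free}) has no bounce if $\epsilon\le0$. If
$\epsilon>0$ it has exactly one, up to translations, and this bounce has exactly
one negative mode.} The set $\Omega$ is a ball. With $x_i=m_iR$, its radius $R$ is
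the unique root of
\begin{equation}
\frac{3\sigma}{R}+\frac12\sum g_i^2\,w(x_i)=\epsilon\ ,\qquad
w(x)\equiv1-2xI_2(x)K_1(x)\ .
\label{radius}
\end{equation}
The exponent and the efficiency are
\begin{align}
B&=2\pi^2\sigma R^3-\frac{\pi^2}{2}\epsilon R^4
+\pi^2R^4\sum g_i^2\,I_2(x_i)K_2(x_i)\ ,\label{Bfree}\\
\eta&=\frac1{8\epsilon}\sum g_i^2\,x_i^4\,K_2^2(x_i)\ .\label{etafree}
\end{align}

\medskip\noindent
b) Replace (\ref{free}) by any smooth potentials $U_\pm\ge0$ that vanish in the
respective vacua. Suppose that $\epsilon>0$ and that the eigenvalues of the
Hessian of $U_-$ are everywhere at least $m^2>0$. {\it Every $O(4)$ symmetric
bounce in which $\Omega$ is a ball of radius $R=x/m$ satisfies}
\begin{equation}
\eta\,Q(x)+\frac{x_0}{x}\le1\ ,\qquad
Q(x)\equiv\frac4{x^2}\left[\,I_1^2(x)-I_2^2(x)\,\right],
\label{bound}
\end{equation}
{\it and hence $\eta\le\eta_{\max}$. If $x_\eta$ is the smallest positive number
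for which (\ref{bound}) is an equality, then also}
\begin{equation}
B\ge\frac{\pi^2\epsilon}{m^4}\left[\,\frac{x_0\,x_\eta^3}{6}
+4\eta\int_0^{x_\eta}u\,I_2^2(u)\,du\,\right].
\label{Bbound}
\end{equation}
{\it Both bounds are optimal for every $\sigma$, $\epsilon$ and $m$.} A single free
three--form of mass $m$ and suitable charge has $\eta\ge\frac12\eta_{\max}$.

\medskip\noindent
c) Couple the action (\ref{dual}) to Einstein gravity and let $\Lambda_\pm>0$.
Denote by $B_{\rm BT}(\sigma;\Lambda_-,\Lambda_+)$ the Brown--Teitelboim exponent
of a membrane without massive fields \cite{bt}. {\it For arbitrary smooth
$U_\pm\ge0$, every regular $O(4)$ symmetric instanton with one membrane satisfies}
\begin{equation}
B\ge B_{\rm BT}(\sigma;\Lambda_-+\rho_0,\Lambda_+)\ ,
\label{gravbound}
\end{equation}
{\it and this bound is optimal. In the three--form model such an instanton exists,
with $\rho_0>0$, for all tensions, charges and masses.} Here $\rho_0$ is the
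initial matter density of the open universe inside the bubble.

\subsection{Massive Field, Closed Membrane and Exact Yield}

For a given $\Omega$, the euclidean field equations are solved by
$\phi_i=m_ig_i\,G_i*\Theta$, where $G_i(s)=m_iK_1(m_is)/4\pi^2s$. Define
\begin{equation}
{\cal K}=\sum g_i^2m_i^2\,G_i\ ,\qquad \Psi={\cal K}*\Theta\ ,\qquad
c=\epsilon-\tfrac12\sum g_i^2\ .
\end{equation}
The action relative to the false vacuum, and the membrane equation, become
\begin{equation}
S_E=\sigma\,|\partial\Omega|-c\,|\Omega|-\frac12\int_\Omega\Psi\ ,\qquad
\sigma{\cal H}=c+\Psi\quad\hbox{on }\partial\Omega\ .
\label{shape}
\end{equation}
The kernel ${\cal K}$ is strictly decreasing. Its gradient is integrable, so
$\Psi$ is Lipschitz.

{\it The shape of the bubble.} We use Alexandrov's moving planes \cite{alex},
which were applied to volume potentials in Ref.~\cite{reichel}. Fix a direction
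$z_1$ and move a plane orthogonal to it in from $z_1=-\infty$, reflecting the
part of $\Omega$ that it has passed. The image $\Omega'$ stays inside $\Omega$ up
to a first position, which we call $z_1=0$, at which one of two things happens:
either $\partial\Omega'$ touches $\partial\Omega$ at a point $y$ with $y_1>0$, or
the plane is orthogonal to $\partial\Omega$ at a point $q$. Denote the reflection
by a star and put ${\cal R}=(\Omega\cap\{z_1>0\})\setminus\Omega'$. Suppose that
${\cal R}$ has positive volume. Then, for every $z$ with $z_1>0$,
\begin{equation}
\Psi(z)-\Psi(z^*)=\int_{\cal R}d^4z'\left[\,{\cal K}(|z-z'|)
-{\cal K}(|z^*-z'|)\,\right]>0\ .
\label{reflect}
\end{equation}

In the first case, internal tangency gives ${\cal H}(y^*)\ge{\cal H}(y)$. This
contradicts Eqs.~(\ref{shape}) and (\ref{reflect}).

In the second case, write $\Omega$ near $q$ as $z_4>b({\bf z})$, where
${\bf z}=(z_1,z_2,z_3)$ and $\nabla b$ vanishes at $q$. Then
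${\cal H}={\cal M}[b]\equiv{\rm div}(\nabla b/\sqrt{1+|\nabla b|^2})$. Let
$b^*({\bf z})=b({\bf z}^*)$. The function $v=b^*-b$ vanishes for $z_1=0$ and is
non-negative for $z_1>0$, where
\begin{equation}
\sigma\big({\cal M}[b^*]-{\cal M}[b]\big)
=\Psi({\bf z}^*,b^*)-\Psi({\bf z},b)
<\Psi({\bf z},b^*)-\Psi({\bf z},b)\le{\rm const}\cdot v\ .
\end{equation}
Near $q$ the left hand side is a linear, uniformly elliptic operator with bounded
coefficients acting on $v$. The strong maximum principle and Hopf's boundary
lemma \cite{gt} give $v>0$ for $z_1>0$ and $\partial_1v>0$ at $q$. This
contradicts the vanishing of $\nabla b$ there.

Thus ${\cal R}$ has zero volume and $\Omega$ is symmetric about the plane. Since
the image stayed inside $\Omega$ at all earlier positions, each line parallel to
the $z_1$ axis meets $\Omega$ in at most one interval. The direction was
arbitrary, and every symmetry plane contains the centroid. Therefore $\Omega$ is
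convex and rotationally invariant, that is, a ball.

{\it The radius.} For a ball the fields are those found in Ref.~\cite{bcss},
\begin{equation}
\frac{m_i\phi_i}{g_i}=
\begin{cases}
1-x_i^2K_2(x_i)\,I_1(m_is)/(m_is)\ , & s<R\ ,\\
x_i^2I_2(x_i)\,K_1(m_is)/(m_is)\ , & s>R\ .
\end{cases}
\label{profile}
\end{equation}
Inserting them in (\ref{shape}) gives Eqs.~(\ref{radius}) and (\ref{Bfree}). We
now need the fact that $I_\nu(x)K_\nu(x)$ is strictly decreasing in $\nu>0$. It
follows from
\begin{equation}
\frac1{I_\nu(x)K_\nu(x)}=\min_{v(x)=1}\int_0^\infty
\left[\,v'^2+\left(1+\frac{\nu^2}{u^2}\right)v^2\,\right]u\,du\ ,
\label{order}
\end{equation}
where the minimizer is proportional to $I_\nu$ for $u<x$ and to $K_\nu$ for
$u>x$, and the value is given by the Wronskian. The recurrence relations then
show that $w'=-2x\,(I_1K_1-I_2K_2)<0$. Also $w(0)=1$ and $w(\infty)=0$. The left
hand side of Eq.~(\ref{radius}) thus decreases strictly from $+\infty$ to $0$.
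There is one root if $\epsilon>0$, and none otherwise.

{\it The fluctuations.} At fixed $\Omega$ the action is a positive quadratic form
in the fluctuations of $\phi$, so negative modes can be counted with the reduced
action (\ref{shape}). Displace the sphere along its normal by a harmonic $Y_l$.
Then ${\cal H}$ changes by $(l-1)(l+3)Y_l/R^2$. The value of $\Psi$ on the
membrane changes for two reasons. The displacement of the point of evaluation
gives $\Psi'(R)Y_l=-R\sum g_i^2m_i^2I_2K_2\,Y_l$. The added layer of source gives
$R\sum g_i^2m_i^2I_{l+1}K_{l+1}\,Y_l$, as one sees by matching the radial
solutions $I_{l+1}(m_is)/s$ and $K_{l+1}(m_is)/s$ across it. The eigenvalues of
the second variation are therefore
\begin{equation}
\lambda_l=\frac{\sigma\,(l-1)(l+3)}{R^2}+R\sum g_i^2m_i^2
\left[\,I_2(x_i)K_2(x_i)-I_{l+1}(x_i)K_{l+1}(x_i)\,\right].
\end{equation}
The first term is the spectrum of the bare membrane \cite{garriga}. By
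Eq.~(\ref{order}) the second term has the same sign as the first. Hence
$\lambda_0<0$, the four translations have $\lambda_1=0$, and $\lambda_l>0$ for
$l\ge2$.

{\it The particles.} The interior profile (\ref{profile}) is an entire function of
$s^2$. Setting $s^2=r^2-t^2$ gives an exact solution of the coupled real time
equations, and inside the light cone
\begin{equation}
m_i\phi_i-g_i=-g_i\,x_i^2K_2(x_i)\,\frac{J_1(m_i\tau)}{m_i\tau}\ .
\end{equation}
Its value at $\tau=0$ gives Eq.~(\ref{etafree}), which completes the proof of a).

We can also read off the spectrum. For $m_i\tau\gg1$, the field describes dust at
rest on the hyperboloids of constant $\tau$, with number density
$\rho_i/m_i=g_i^2R^4K_2^2(x_i)/\pi\tau^3$. Labeling each comoving world line by
the momentum ${\bf k}$ and energy $\omega$ of its particles, the volume element of
the unit hyperboloid is $d^3k/m_i^2\omega$. Therefore
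\begin{equation}
dN_i=\frac{g_i^2R^4K_2^2(m_iR)}{\pi m_i^2}\,\frac{d^3k}{\omega}\ ,
\qquad \omega\ll m_i^2\,t\ .
\end{equation}

\subsection{Efficiency, Nucleation Rate and Mass}

Under the hypotheses of b), the bounce satisfies $\phi''+3\phi'/s=\nabla V$.
Introduce the function $W$, known as the tunneling potential \cite{espinosa},
and a positive measure $d\mu$:
\begin{equation}
W=V-\tfrac12|\phi'|^2\ ,\qquad
d\mu=\left[\,|\phi'|^2+\sigma\,\delta(s-R)\,\right]ds\ .
\label{Wmu}
\end{equation}
The field equation and the membrane equation (\ref{wall}) combine into
$dW=3\,d\mu/s$. Since $W(0)=\Lambda_-+\rho_0$ and $W(\infty)=\Lambda_+$, we obtain
the energy balance
\begin{equation}
\epsilon=\rho_0+\frac{3\sigma}R+3\int_0^\infty|\phi'|^2\,\frac{ds}s\ .
\label{budget}
\end{equation}
The exponent is $B=2\pi^2\int s^3\,[\,d\mu-(\Lambda_+-W)\,ds\,]$. Substituting
$\Lambda_+-W(s)=3\int_s^\infty d\mu(s')/s'$ and exchanging the integrals,
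\begin{equation}
B=\frac{\pi^2}2\left[\,\sigma R^3+\int_0^\infty s^3|\phi'|^2\,ds\,\right].
\label{virial}
\end{equation}
Both bounds will follow from a lower bound on $p\equiv|\phi'|$. We claim that
\begin{equation}
p(s)\ge p_0(s)\equiv2\sqrt{2\rho_0}\;\frac{I_2(ms)}{ms}\ ,\qquad 0<s\le R\ .
\label{speed}
\end{equation}
In words, for a given central density, a single free field of mass $m$ has the
smallest gradient.

We may assume $\rho_0>0$. The bound on the Hessian gives, for every vector $v$,
\begin{equation}
U_-\big(\phi(0)+v\big)\ge\rho_0+v\cdot\nabla U_-\big(\phi(0)\big)
+\tfrac12m^2|v|^2\ .
\end{equation}
Minimizing both sides, we find $|\nabla U_-(\phi(0))|\ge m\sqrt{2\rho_0}$. Near
the center, $\phi'=\frac14s\,\nabla U_-(\phi(0))+O(s^3)$ and
$p_0=\frac14s\,m\sqrt{2\rho_0}+O(s^3)$. So $p>0$ for small $s$, and $p/p_0$ has a
limit not smaller than one.

Next, differentiate the field equation and project it on the unit vector
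$n=\phi'/p$. We have $p'=n\cdot\phi''$ and
$p''=n\cdot\phi'''+[\,|\phi''|^2-(n\cdot\phi'')^2\,]/p\ge n\cdot\phi'''$. As long
as $p>0$ and $s<R$, it follows that
\begin{equation}
p''+\frac3s\,p'-\frac3{s^2}\,p\ \ge\
\big(n\cdot{\rm Hess}\,U_-\cdot n\big)\,p\ \ge\ m^2p\ .
\end{equation}
The function $p_0$ solves the corresponding equation. Therefore
$s^3(p'p_0-p\,p_0')$, which vanishes at $s=0$, is non-decreasing, and so is
$p/p_0$. In particular $p$ cannot reach zero, and (\ref{speed}) holds up to the
membrane.

The recurrence relations give $Q'(x)=24\,I_2^2(x)/x^3$, and $Q(0)=1$. Thus
\begin{equation}
\rho_0+3\int_0^Rp_0^2\,\frac{ds}s=\rho_0\,Q(x)\ .
\end{equation}
Use (\ref{speed}) in Eq.~(\ref{budget}), drop the integral over $s>R$, and divide
by $\epsilon$. The result is (\ref{bound}), and maximizing over $x$ gives
$\eta\le\eta_{\max}$. The same steps applied to Eq.~(\ref{virial}) give
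(\ref{Bbound}) with $x$ in place of $x_\eta$. That expression increases with $x$,
and $x\ge x_\eta$ by (\ref{bound}). This proves (\ref{Bbound}).

{\it The bounds are optimal.} Take one field with
\begin{equation}
U_-=\tfrac12(m\phi-g)^2\ ,\qquad U_+=\tfrac12M^2\phi^2\ .
\label{twomass}
\end{equation}
Choose any $x=mR>x_0$, and set $m\phi=g-2\sqrt{2\rho_0}\,I_1(ms)/ms$ inside the
membrane, so that $p=p_0$. Outside, let $\phi$ be a multiple of $K_1(Ms)/s$.
Continuity of $\phi'$ fixes that multiple, and continuity of $\phi$ then fixes $g$,
both in terms of $\rho_0$. The membrane equation, which is $W(R^+)-W(R^-)=3\sigma/R$,
fixes $\rho_0=\eta\epsilon$:
\begin{equation}
\eta\left\{Q(x)+\frac{4I_2^2(x)}{x^2}
\left[\,1-\frac{K_1^2(MR)}{K_2^2(MR)}\,\right]\right\}=1-\frac{x_0}x\ .
\label{family}
\end{equation}
As $M\to\infty$ the square bracket vanishes, and (\ref{bound}) becomes an
equality. Since $\sqrt u\,e^uK_2(u)$ decreases, the part of the integral in
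(\ref{virial}) with $s>R$ is at most $p_0^2(R)R^3/2M$, which also vanishes.
Choosing for $x$ the maximizer in (\ref{etamax}), or $x_\eta$, we approach
$\eta_{\max}$, or equality in (\ref{Bbound}), as closely as we wish.\footnote{No
other spherical bounce competes with this one in the model (\ref{twomass}). At
fixed $g$, matching at a trial radius $R$ gives
$g/m\phi(R)=1+MK_2(MR)I_1(mR)/[\,mK_1(MR)I_2(mR)\,]$. The ratios $K_2/K_1$ and
$I_1/I_2$ are decreasing functions \cite{ratios}. Hence $\phi(R)$, and with it
$V_+-V_-$, increases with $R$, while $3\sigma/R$ decreases.}

For $M=m$, Eq.~(\ref{family}) describes the free three--form, with $x$
parametrizing its charge. By Eq.~(\ref{order}),
\begin{equation}
I_1^2+I_2^2\,\frac{K_1^2}{K_2^2}\ \ge\ 2I_2^2\,\frac{I_1K_1}{I_2K_2}\ \ge\ 2I_2^2\ .
\end{equation}
This says that the second term in the braces of (\ref{family}) is at most $Q(x)$.
The free three--form therefore reaches $\frac12\eta_{\max}$, and the proof of b)
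is complete.

The limiting forms of the bound follow from $Q=1+\frac3{16}x^2+O(x^4)$ at small
$x$ and $Q\simeq6e^{2x}/\pi x^4$ at large $x$:
\begin{equation}
\eta_{\max}\simeq1-\frac94\left(\frac{m\sigma}\epsilon\right)^{2/3}
\quad(x_0\ll1)\ ,\qquad
\eta_{\max}\simeq\frac\pi{12}\,x_0^3\,e^{-2x_0-1}\quad(x_0\gg1)\ .
\label{limits}
\end{equation}
Setting $M=m$ and $x=\sqrt{x_0}$ in (\ref{family}), we see that the free
three--form has $\eta\to1$ as $x_0\to0$. This can happen within the semiclassical
regime, because at fixed $x$ and $x_0$ the exponent $B$ is proportional to the
free parameter $\epsilon/m^4$. Finally, $Q\ge1$ implies $x_\eta\ge x_0/(1-\eta)$,
so that (\ref{Bbound}) contains the mass independent inequality
\begin{equation}
B\ge\frac{27\pi^2\sigma^4}{2\,\epsilon^3\,(1-\eta)^3}\ .
\label{flat}
\end{equation}
Without the factor $(1-\eta)^{-3}$, this is the membrane counterpart of A.~Brown's
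thin--wall lower bound \cite{brown}. We now extend it to curved spacetime.

\subsection{Restoring Gravity}

Let $\kappa=8\pi G$ and write the euclidean metric as $ds^2+a^2(s)\,d\Omega_3^2$,
with regular poles at $s=0$, in the new phase, and at $s=L$. The membrane lies at
$s=s_1$ and has radius $R=a(s_1)$. We define $W$ and $d\mu$ as in
Eq.~(\ref{Wmu}), with the delta function at $s_1$, and put $h=a'/a$. The field
equations, including the junction condition, are \cite{cdl,bt}
\begin{equation}
\phi''+3h\phi'=\nabla V\ ,\qquad
\frac1{a^2}=h^2+\frac\kappa3\,W\ ,\qquad
dh=-\frac{ds}{a^2}-\frac\kappa2\,d\mu\ .
\label{einstein}
\end{equation}
They imply $dW=3h\,d\mu$, with $h$ averaged at the membrane. The exponent is
$B=S_E+24\pi^2/\kappa^2\Lambda_+$, where
\begin{align}
S_E&=2\pi^2\sigma R^3+2\pi^2\int_0^L\left[\,a^3\left(\tfrac12|\phi'|^2+V\right)
-\frac{3a}\kappa\left(1+a'^2\right)\right]ds\nonumber\\
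&=2\pi^2\int a^3\left(d\mu-\frac6\kappa\,h^2\,ds\right)
=-\frac{4\pi^2}\kappa\int_0^La\,ds\ .
\label{onshell}
\end{align}
The second form uses the middle equation of (\ref{einstein}). The third uses the
last one, together with $\int d(a^3h)=0$.

{\it The bound on the exponent.} Let $\mu(s)$ be the measure of $[0,s]$, let
$\Sigma=\mu(L)\ge\sigma$, and define
\begin{equation}
k(s)=h(s)+\frac\kappa2\,\mu(s)\ .
\end{equation}
This function is continuous across the membrane and satisfies $k'=-1/a^2$. It
decreases from $+\infty$ to $-\infty$, so we may use it as a coordinate, and
$S_E=-(4\pi^2/\kappa)\int_{-\infty}^\infty a^3\,dk$. Moreover,
\begin{equation}
\left(\frac1{a^2}-k^2\right)'=\frac{2(k-h)}{a^2}=\frac{\kappa\,\mu(s)}{a^2}\ge0\ .
\end{equation}
As $s\to0$ we have $\mu=O(s^3)$ and $h=O(1/s)$, so $a^{-2}-k^2\to\kappa W(0)/3$.
Hence $a^{-2}\ge k^2+\kappa W(0)/3$ everywhere. Starting from the other pole
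replaces $k$ by $\frac12\kappa\Sigma-k$ and $W(0)$ by $W(L)$. The two inequalities
together give $S_E\ge{\cal S}\big(\Sigma;W(0),W(L)\big)$, where
\begin{equation}
{\cal S}(\Sigma;W_1,W_2)\equiv-\frac{4\pi^2}\kappa\int_{-\infty}^\infty dk
\left[\max\left\{k^2+\frac{\kappa W_1}3\,,\
\left(k-\frac{\kappa\Sigma}2\right)^2+\frac{\kappa W_2}3\right\}\right]^{-3/2}.
\label{calS}
\end{equation}
If $d\mu$ is concentrated at one point, one of the two inequalities is an equality
on each side of it. Thus ${\cal S}$ is exactly the action of the Brown--Teitelboim
instanton with tension $\Sigma$ and vacuum energies $W_1,W_2>0$.

It is clear from (\ref{calS}) that ${\cal S}$ increases with $W_2$. It also
increases with $\Sigma$. Indeed, splitting the integral where the two parabolas
cross gives $\partial{\cal S}/\partial\Sigma=2\pi^2\bar R^3$, with $\bar R^{-2}$
their common value. Since $\Sigma\ge\sigma$, $W(0)=\Lambda_-+\rho_0$ and
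$W(L)\ge\Lambda_+$, we obtain (\ref{gravbound}).\footnote{Ref.~\cite{brown} notes
that its thin--wall lower bound fails in the presence of gravity. There is no
conflict: the tension used there is an integral of the potential, whereas
$\Sigma$ is evaluated on the solution.}

{\it Existence.} In the three--form model replace each $g_i$, $i\ge1$, by
$\lambda g_i$, with $0\le\lambda\le1$. Given the field values at the two poles,
integrate the regular solution from each pole, with the potentials $V_-$ and
$V_+$, over distances $s_1$ and $s_2$ respectively. Label the end values by $(1)$
and $(2)$, with derivatives taken away from the corresponding pole. Instantons
are the zeros of the map
\begin{equation}
{\cal F}=\left(\phi_{(1)}-\phi_{(2)}\,,\ \phi'_{(1)}+\phi'_{(2)}\,,\
a_{(1)}-a_{(2)}\,,\ h_{(1)}+h_{(2)}-\tfrac12\kappa\sigma\right).
\end{equation}
There are $2N+2$ equations and as many unknowns. The map is smooth on the open
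set where $s_1,s_2>0$ and both solutions reach their end points with $a>0$. We use
the homotopy invariance of the Brouwer degree \cite{deimling}: if the zeros of
such a family form a compact subset of its domain, the degree is independent of
$\lambda$. Compactness follows from four estimates, uniform in $\lambda$.

i) Multiply $(-\nabla^2+m_i^2)\phi_i=\lambda m_ig_i\Theta$ by the positive part of
$m_i\phi_i-\lambda g_i$, or by the negative part of $\phi_i$, and integrate over
the instanton. This gives $0\le m_i\phi_i\le\lambda g_i$, so $V$ is bounded.

ii) Since $h$ decreases and $dW=3h\,d\mu$, the function $W$ first rises and then
falls. Hence $V\ge W\ge\Lambda_{\min}\equiv\min\Lambda_\pm>0$, and $|\phi'|$ is
bounded.

iii) The matching conditions give
$h_{(1)}=\kappa\sigma/4+(W_{(2)}-W_{(1)})/3\sigma$. Thus
$R^{-2}=h_{(1)}^2+\kappa W_{(1)}/3$ lies between two positive constants.

iv) From $W>0$ we have $|a'|\le1$, so $s_j\ge R$. From
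$h'\le-h^2-\kappa\Lambda_{\min}/3$ we have
$s_1+s_2\le\pi\sqrt{3/\kappa\Lambda_{\min}}$. Finally,
$a''=-\frac13\kappa a\,(|\phi'|^2+V)<0$, so on each side $a\ge Rs/s_j$, with $s$
measured from the pole.

By these estimates, any sequence of zeros has a convergent subsequence. The two
limiting solutions obey the same bounds as long as they exist, so they extend to
their end points. The set of zeros is therefore compact.

At $\lambda=0$, estimate i) forces $\phi=0$, and the only zero is the
Brown--Teitelboim instanton. Its Jacobian is block diagonal, because $\phi$ enters
the Einstein equations quadratically. The field block is invertible, since
$-\nabla^2+m_i^2$ has no kernel. The geometric block has determinant
\begin{equation}
\det\begin{pmatrix}Rh_{(1)}&-Rh_{(2)}\\-R^{-2}&-R^{-2}\end{pmatrix}
=-\frac{\kappa\sigma}{2R}\ne0\ .
\end{equation}
The degree is $\pm1$, so an instanton exists at $\lambda=1$.

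Suppose that it had $\rho_0=0$. Then $m_i\phi_i=g_i$ throughout the interior.
Integrating the field equation over the whole instanton would show that the
non-negative function $\phi_i$ vanishes in the exterior, which contradicts
continuity. Hence $\rho_0>0$.

{\it The bound is optimal.} Take the potentials (\ref{twomass}) with $g$ and $M>0$
fixed. At $m=0$, the configuration $\phi=0$ on the Brown--Teitelboim geometry with
interior energy $\Lambda_-+\frac12g^2$ is a zero of ${\cal F}$. It is
non-degenerate by the same calculation, since $-\nabla^2+M^2(1-\Theta)$ has no
kernel. The implicit function theorem gives instantons for small $m$, with
$\rho_0\to\frac12g^2$ and $B\to B_{\rm BT}(\sigma;\Lambda_-+\frac12g^2,\Lambda_+)$.
This completes the proof of c).

{\it The original model.} Let us apply this to the field content of
Ref.~\cite{aas}, one massive three--form and no $A_0$, together with a bare vacuum
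energy $\Lambda=3H^2/\kappa>0$. The equations are symmetric under the exchange of
the two sides combined with $m\phi\to g-m\phi$. Apply the degree argument to one
side only, with the end conditions $m\phi_{(1)}=\lambda g/2$ and
$h_{(1)}=\kappa\sigma/4$. The estimates hold for the doubled solution, and the
zero at $\lambda=0$ is again unique and non-degenerate. So there is a symmetric
instanton.

On its interior half $h>0$. The function $u=g-m\phi$ is positive and increasing
there, and $u''=m^2u-3hu'\le m^2u$. Hence $u(0)<g/2\le u(0)\cosh ms_1$. From iv),
$\kappa\sigma/4\le H\cot Hs_1$. Since $\rho_0=\frac12u^2(0)$, we conclude that
\begin{equation}
\frac{g^2}{8\cosh^2(ms_*)}\le\rho_0<\frac{g^2}8\ ,\qquad
s_*\equiv\frac1H\arctan\frac{4H}{\kappa\sigma}\ .
\label{original}
\end{equation}

\section{Conclusions and Outlook}
\label{fine}

Membrane nucleation does convert vacuum energy into massive spin--0 particles,
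as Ansoldi, Aurilia and Spallucci proposed. In flat spacetime the mechanism needs
a massless three--form next to the massive one, and it needs no boundary in the
world history. It is then exactly solvable. Radiation reaction lowers the proper
acceleration of the nucleated wall from $\epsilon/3\sigma$ to $1/R$, but does not
produce a terminal velocity at any coupling. The wall and its cloud keep the
fraction $1-\eta$ of the energy. For a bubble nucleated in vacuum, this gives the
full back reaction of the linear coupling studied in Ref.~\cite{gkmp}, whose
source strength is $mg$ in our notation.

The best possible efficiency depends on the single number $m\sigma/\epsilon$. By
Eq.~(\ref{limits}), light particles can take almost all the energy, while the
share of heavy ones is exponentially small. Under the hypotheses of b), additional
fields and interactions improve on the best free three--form by at most a factor
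of two. A large yield always lowers the nucleation rate:
by Eqs.~(\ref{flat}) and (\ref{gravbound}), matter at the center of the bubble
costs at least as much action as the same density of vacuum energy.

With gravity and a positive cosmological constant, the original field content is
sufficient. The membrane is then nucleated by the expansion, like the defects of
Ref.~\cite{bgv}, and by Eq.~(\ref{original}) the bubble universe begins with a
matter density close to $g^2/8$ whenever $ms_*\ll1$. Once the expansion rate is
well below $m$, this homogeneous field oscillates and redshifts as cold matter
\cite{turner}.

Some questions remain open. Spherical symmetry was proved in a) but assumed in b)
and c), and with gravity we have neither established uniqueness nor counted
negative modes. The curvature hypothesis in b) excludes fields that pass through
a concave part of their potential inside the bubble. All our results concern one
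bubble in vacuum. Collisions can release the cloud carried by the wall, and a
plasma changes its motion. A prediction of the present dark matter abundance also
requires the lifetime of the particles and the later expansion history. The
results above supply the initial conditions for that calculation.

\end{document}
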